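# Exact low energy dynamics of spinor condensates of any spin

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the nonlinear long wavelength dynamics of a spinor Bose condensate from the Gross–Pitaevskii equation without freezing the gapped modes. We prove that the error is of first order in the ratio of the healing length to the wavelength. The result holds for any spin and any nondegenerate phase, magnetized or not. For unmagnetized phases it is a sigma model whose inertia tensor agrees with Lamacraft's at spins 1 and 2, but can exceed it by an arbitrarily large factor at spin 3. We also obtain weak convergence to the sigma model for all times and arbitrary data of bounded energy, and an error bound for the slower motion of the magnetization in partially polarized phases.

## I. Introduction

### A. Spin order at higher spin

A condensate of spin $s$ atoms must select a direction in a spinor space of dimension $2s+1$ [1,2]. The list of resulting phases grows quickly with $s$. For $s\le2$ the mean field ground states are either fully polarized or unmagnetized. At spin 3, the case of $^{52}$Cr, there are also partially magnetized states, and states whose shape varies with the scattering lengths [3,4].

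Experiments often follow spin textures far from equilibrium. For each phase one therefore wants a nonlinear equation for the order parameter alone, with known coefficients and known accuracy.

### B. Effective Lagrangians

For phases with zero magnetization, Lamacraft [5] obtained the spin Lagrangian

$$
\mathcal L_{\rm spin}=\tfrac12 I_{ab}\,\omega_{t,a}\omega_{t,b}-\tfrac12 g_{ab}\,\omega_{i,a}\omega_{i,b},\qquad g_{ab}=\tfrac12\phi_0^\dagger\{S_a,S_b\}\phi_0 . \tag{1}
$$

Here $\phi_0$ is a reference spinor, and the $\boldsymbol\omega_\mu$ are the body frame angular velocities of the local rotation applied to it. The derivation treats the gapped modes as infinitely stiff and gives no error estimate. These modes, however, are held by the same interactions that determine the inertia $I_{ab}$, so no small parameter justifies freezing them.

We remove this assumption. Let $M$ be the manifold of spinors making up a phase, and let $\mathsf H$ be the Hessian of the potential energy normal to $M$. Our main result is that the long wavelength Lagrangian is

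$$
\mathcal L=2\left\langle i\partial_t\phi,\ \mathsf H_\phi^{-1}\,i\partial_t\phi\right\rangle-\tfrac12|\nabla\phi|^2,\qquad \phi\in M, \tag{2}
$$

where $\langle a,b\rangle=\mathrm{Re}\,a^\dagger b$, and $\phi$ moves only in directions for which $i\partial_t\phi$ is normal to $M$. For every smooth solution $\phi$, of any amplitude, the Gross–Pitaevskii solution $\psi$ with matching initial data obeys

$$
\|\psi(t)-\phi(t)\|_{H^1}\le C\epsilon \tag{3}
$$

on any compact time interval on which $\phi$ is smooth. Here $\epsilon$ is the ratio of the healing length to the wavelength.

For unmagnetized phases the spin part of Eq. (2) has the form of Eq. (1), with

$$
I_{ab}=4\left\langle S_a\phi_0,\ \mathsf H^{-1}S_b\phi_0\right\rangle . \tag{4}
$$

We show that the prescription of Ref. [5] is a lower bound on Eq. (4), determine when it is exact, and evaluate both in closed form for a spin 3 phase in which they differ.

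Several parts of this picture are known. The inertia of a noncollinear magnet is identified with its susceptibility in phenomenological theories [6]. Watanabe and Murayama [7] gave the general form of Goldstone Lagrangians, with undetermined coefficients, and explained how the null directions of the Berry curvature separate linear from quadratic modes. Takahashi and Nitta [8] computed the dispersion relations of the *linearized* multicomponent Gross–Pitaevskii equation in general. Hydrodynamic equations retaining all spinor components appear in Ref. [9], and the fully polarized phase was treated in Ref. [10].

The closest rigorous work is that of Shatah and Zeng [11], continued by Germain and Rousset [12]. Shatah and Zeng proved convergence to a sigma model, on a time interval independent of $\epsilon$, when $M$ is Lagrangian. This means that there are neither gapped nor quadratically dispersing modes. They allow a curved field space, which we do not. But a Lagrangian $M$ has dimension $2s+1$, while a symmetry orbit has dimension at most 4, so their hypothesis excludes every phase with $s\ge2$ that is a single orbit. Our proof needs no such hypothesis. It uses a modulated energy, in the spirit of Ref. [13].

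### C. Outline

Section II fixes the scaling and the assumptions. Section III identifies the slow variables and computes their inertia. Section IV derives Eq. (2), proves Eq. (3), and gives two extensions to longer times. The appendices contain the spin 3 calculation and the estimate for the slow motion of the magnetization.

## II. The spinor gas at long wavelengths

### A. Equation of motion

We set $\hbar=m=1$ and take the equilibrium density to be 1. Define

$$
V(\psi)=\mathcal H_{\rm int}(\psi)-\mu|\psi|^2+\mu/2 ,
$$

where $\mathcal H_{\rm int}$ is the quartic contact interaction and $\mu$ is the chemical potential. Primes denote derivatives with respect to the spinor, using the real inner product $\langle\cdot,\cdot\rangle$. Thus $V'$ and $V'''(a,b)$ are vectors.

After rescaling lengths and times by $\epsilon$, the Gross–Pitaevskii equation and its conserved energy are

$$
\frac{2i}{\epsilon}\partial_t\psi=-\nabla^2\psi+\frac{V'(\psi)}{\epsilon^2},\qquad E(\psi)=\int\tfrac12|\nabla\psi|^2+\frac{V(\psi)}{\epsilon^2}. \tag{5}
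$$

The generators $Q_0=1$ and $Q_a=S_a$ give the conservation laws

$$
\epsilon^{-1}\partial_t(\psi^\dagger Q_A\psi)=\nabla\cdot\langle-iQ_A\psi,\nabla\psi\rangle . \tag{6}
$$

We work in a fixed periodic box in one, two or three dimensions. There $\|u\|_{L^6}\le C\|u\|_{H^1}$, with $\|u\|_{H^1}^2=\int|u|^2+|\nabla u|^2$.

### B. Interaction Hamiltonian

We assume $\mathcal H_{\rm int}(\psi)>0$ for $\psi\ne0$. The periodic cubic Schrödinger equation is locally well posed in $H^1$ in these dimensions, and preserves smoothness [14]. The underlying trilinear estimate applies componentwise. Since $E$ controls the $H^1$ norm, smooth data give smooth solutions of Eq. (5) for all time. We work with these solutions.

By a *nondegenerate phase* we mean a compact smooth manifold $M$ of spinors, invariant under phase changes and rotations, with the two properties below. Its tangent and normal spaces at $p$ are $T_p$ and $N_p$.

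1. $V=0$ and $V'=0$ on $M$, and $\mathsf H_p=V''(p)$ is positive definite on $N_p$.
2. The space $K_p=\{X\in T_p:\ iX\in N_p\}$ has constant dimension.

The Hessian vanishes on $T_p$, and $\mathsf H_p^{-1}$ always means its inverse on $N_p$. For a single symmetry orbit, property 2 is automatic, and property 1 says that the state is a local minimum whose only zero modes are Goldstone modes. The definition also admits metastable states and accidental degeneracies.

Let $d(z)$ be the distance from $z$ to $M$, and put $\varrho=d^2+d^4$. For any $p\in M$,

$$
c\,\varrho(z)-C|z-p|^6\le V(z)\le C\varrho(z),\qquad |V'(z)|\le C(d+d^3). \tag{7}
$$

Indeed $V\ge c\varrho$ holds near $M$ and for large $z$, and the sextic term covers the compact region in between. That term can be dropped if $V>0$ off $M$. Throughout, $c$ and $C$ are positive constants independent of $\epsilon$.

## III. Identifying the slow degrees of freedom

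### A. Ground state manifolds

The space $K_p$ is the kernel of the closed two-form $\langle iX,Y\rangle$ on $M$. Having constant dimension, these spaces are tangent to a foliation of $M$, whose members we call *leaves*.

Points of a single orbit can be written

$$
\phi=e^{i\theta}D(R)\phi_0,\qquad D^\dagger\partial_\mu D=-i\boldsymbol\omega_\mu\cdot\mathbf S,
$$

with $D$ the spin $s$ representation. If $Q$ is a real combination of the generators, the tangent vector $-iQ\phi$ lies in $K_\phi$ exactly when $\phi^\dagger[Q,Q_A]\phi=0$ for all $A$. In an unmagnetized phase, therefore, $K=T$. In a magnetized phase the leaves are generated by phase changes and by rotations about the magnetization.

We need two identities for the second fundamental form $\mathrm{II}(X,Y)$. This is the normal part of the derivative of a tangent field $Y$ along $X$, and it is symmetric. Differentiating $\mathsf H_pY(p)=0$ along $X$ gives

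$$
V'''(X,Y)=-\mathsf H\,\mathrm{II}(X,Y),\qquad X,Y\in T. \tag{8}
$$

Differentiating $\langle iX,Z\rangle=0$ along $Y$, for fields $X,Z$ in $K$, gives

$$
\langle iX,\mathrm{II}(Z,Y)\rangle=\langle iZ,\mathrm{II}(X,Y)\rangle,\qquad X,Z\in K,\quad Y\in T. \tag{9}
$$

Comparing $z$ with its nearest point on $M$ also gives

$$
|\langle \lambda,z-p\rangle|\le C|\lambda|\left(d(z)+|z-p|^2\right),\qquad \lambda\in N_p . \tag{10}
$$

### B. Conjugate variables

Motion with velocity $X\in K_p$ couples to a normal displacement $\epsilon\xi$ through the term $2\langle\xi,iX\rangle$ in the Lagrangian. We let the displacement relax in *all* normal directions, and define the inertia by

$$
\tfrac12I(X,X)=\max_{\xi\in N_p}\left[2\langle\xi,iX\rangle-\tfrac12\langle\xi,\mathsf H\xi\rangle\right]=2\langle iX,\mathsf H^{-1}iX\rangle . \tag{11}
$$

Consider an unmagnetized orbit. Homogeneity of $\mathcal H_{\rm int}$ gives $\mathsf H\phi_0=4\mu\phi_0$. The phase $\theta$ therefore has inertia $1/\mu$ and decouples from the rotations, whose inertia is Eq. (4). By Legendre transformation,

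$$
\mathbf l\cdot I^{-1}\mathbf l=\min\left\{\langle\xi,\mathsf H\xi\rangle:\ 2\langle S_a\phi_0,\xi\rangle=l_a\right\}. \tag{12}
$$

Reference [5] uses the particular deformation $\xi=\frac12(g^{-1})_{ab}l_aS_b\phi_0$, which satisfies the constraint in Eq. (12). Call the resulting inertia $I^{\rm fr}$, for "frozen". The true minimizer is a combination of the vectors $\mathsf H^{-1}S_a\phi_0$. Hence

$$
I\ge I^{\rm fr}, \tag{13}
$$

*with equality if and only if $\mathsf H$ maps the real span of the $S_a\phi_0$ to itself.*

### C. Examples

#### 1. Spins 1 and 2

In the spin 1 polar phase, $V$ is a sum of squares of $|\psi|^2-1$ and $\mathbf F=\psi^\dagger\mathbf S\psi$. Thus $\mathsf HS_a\phi_0\propto g_{ab}S_b\phi_0$, and Eq. (13) is an equality.

For spin 2 we use the convention of Ref. [5],

$$
\mathcal H_{\rm int}=\tfrac12c_0|\psi|^4+\tfrac12c_1\mathbf F^2+\tfrac1{10}c_2|\Theta|^2,\qquad \Theta(\psi)=\sum_m(-1)^m\psi_m\psi_{-m}.
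$$

In the tetrahedral phase $\mathbf F=\Theta=0$. The first variation of $\Theta$ along $S_a\phi_0$ vanishes by rotational invariance. So $\mathsf HS_a\phi_0=4c_1g_{ab}S_b\phi_0$ and $I=1/c_1$, in agreement with Ref. [5].

In the rectangular (nematic) phase, with $c_2<0$ and $c_1>c_2/20$, the manifold $M=\{|\Theta|=|\psi|=1\}$ has dimension five. It consists of the orbits of

$$
\phi_0=\left(\tfrac1{\sqrt2}\sin\tfrac\eta2,\,0,\,\cos\tfrac\eta2,\,0,\,\tfrac1{\sqrt2}\sin\tfrac\eta2\right),
$$

for which $g_{1,2}=2+\cos\eta\pm\sqrt3\sin\eta$ and $g_3=2-2\cos\eta$. On normal vectors orthogonal to $\phi_0$,

$$
\mathsf H\xi=-\tfrac45c_2\,\xi+4c_1\sum_a\langle S_a\phi_0,\xi\rangle S_a\phi_0 .
$$

The spin part of Eq. (2) is then

$$
\frac18\left[\frac{5(\partial_t\eta)^2}{|c_2|}-(\nabla\eta)^2\right]+\frac12\sum_a g_a(\eta)\left[\frac{\omega_{t,a}^2}{c_1g_a(\eta)-c_2/5}-\omega_{i,a}^2\right]. \tag{14}
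$$

At fixed $\eta$ this agrees with Ref. [5]. A spin texture exerts a force on $\eta$, however, so the Gross–Pitaevskii limit requires all of Eq. (14). Fixing $\eta$ is appropriate only below the small gap induced by fluctuations [15].

#### 2. Spin 3

The general spin 3 interaction can be written [3,4]

$$
\mathcal H_{\rm int}=\tfrac12\left[c_0|\psi|^4+c_1\mathbf F^2+a|\Theta|^2+b\,\mathrm{tr}\,\mathcal N^2\right],
$$

where $\mathcal N_{jk}=\psi^\dagger\left(\frac12\{S_j,S_k\}-4\delta_{jk}\right)\psi$. Take all four couplings positive and consider the $D_3$ symmetric state [3,4]

$$
\phi_0=P\,\frac{|3\rangle+|{-3}\rangle}{\sqrt2}+q\,|0\rangle,\qquad P^2=1-q^2=\frac{4+\nu}9,\qquad \nu=\frac{4a}{8a+243b}. \tag{15}
$$

It is unmagnetized, and $0<\nu<\frac12$. Appendix A shows that, for rotations perpendicular to the threefold axis,

$$
\frac1{I_\perp}=c_1-\frac{162\,b\,\nu(20-\nu)}{(32-\nu)(40-17\nu)}, \tag{16}
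$$

$$
\frac1{I^{\rm fr}_\perp}=c_1+\frac{2b\,(800-284\nu+41\nu^2)}{9(8-\nu)^2}. \tag{17}
$$

It also shows that the orbit of $\phi_0$ is a nondegenerate phase exactly when Eq. (16) is positive.

The two corrections to $c_1$ have opposite signs. The spin wave velocity is $(g_\perp/I_\perp)^{1/2}$, with $g_\perp=(8-\nu)/2$. As $a\to0$, the frozen approximation overestimates it by the factor $(1+25b/9c_1)^{1/2}$, which is arbitrarily large for small $c_1/b$. That approximation also misses the softening of the spin wave at the stability boundary.

## IV. Dynamics near the ground state manifold

### A. Low energy Lagrangian

Insert $\psi=\phi+\epsilon\hat\xi+\epsilon^2\zeta$, with $\phi\in M$, into Eq. (5). Orders $\epsilon^{-1}$ and $\epsilon^0$ give

$$
\mathsf H\hat\xi=2i\partial_t\phi,\qquad \mathsf H\zeta=f(\hat\xi)\equiv2i\partial_t\hat\xi+\nabla^2\phi-\tfrac12V'''(\hat\xi,\hat\xi). \tag{18}
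$$

The first equation requires $\partial_t\phi\in K_\phi$, so at each point of space $\phi$ stays on its initial leaf. Its solution is

$$
\hat\xi=\xi+Y,\qquad \xi=2\mathsf H^{-1}i\partial_t\phi,\qquad Y\in T_\phi. \tag{19}
$$

The second equation requires $f(\hat\xi)$ to be normal to $M$. Its component along $K$ does not depend on $Y$. To see this, take $X\in K_\phi$ and put $Z=\partial_t\phi$. By Eq. (8), $V'''(Y,Y)$ is normal, and

$$
\langle X,f(\xi+Y)-f(\xi)\rangle=-2\langle iX,\mathrm{II}(Z,Y)\rangle+2\langle iZ,\mathrm{II}(X,Y)\rangle ,
$$

which vanishes by Eq. (9). We are left with the closed equation of motion

$$
\partial_t\phi\in K_\phi,\qquad f(\xi)\perp K_\phi . \tag{20}
$$

These are the Euler–Lagrange equations of

$$
2\langle\xi,i\partial_t\phi\rangle-\tfrac12\langle\xi,\mathsf H_\phi\xi\rangle-\tfrac12|\nabla\phi|^2,
$$

with $\xi$ varied freely and $\phi$ varied along the leaves. Eliminating $\xi$ gives Eq. (2).

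In coordinates $y^j$ along the leaves, Eq. (20) reads $I_{jk}\partial_t^2y^k-G_{jk}\nabla^2y^k=$ terms of lower order, with $G$ the induced metric. Both matrices are symmetric and positive definite. Smooth initial positions and velocities therefore give a smooth solution for some time, by the standard theory of quasilinear wave systems [16].

It remains to cancel the component of $f$ in $\Sigma_\phi$, the orthogonal complement of $K_\phi$ in $T_\phi$. We choose $Y\in\Sigma_\phi$, with $Y(0)=0$, such that

$$
2i\partial_tY-V'''(\xi,Y)+f(\xi)\perp\Sigma_\phi .
$$

The form $\langle i\,\cdot,\cdot\rangle$ is nondegenerate on $\Sigma_\phi$. This is therefore a regular linear ordinary differential equation at each point of space, and it has a smooth solution for as long as $\phi$ is smooth. Setting $\zeta=\mathsf H^{-1}f(\hat\xi)$ completes the solution of Eq. (18).

### B. Error bound

Fix a smooth solution $\phi$ of Eq. (20) on $[0,t_*]$. Constants may depend on $\phi$ and $t_*$, but not on $\psi$. For a solution $\psi$ of Eq. (5), put

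$$
u=\epsilon\hat\xi+\epsilon^2\zeta,\qquad z=\psi-u,\qquad\delta=z-\phi ,
$$

and measure the error by

$$
\mathcal E(t)=\int|\nabla\delta|^2+|\delta|^2+\epsilon^{-2}\varrho(z). \tag{21}
$$

The difficulty is that the stiff directions turn as $\phi$ moves, which produces terms singular in $\epsilon$. We remove them by following a Hamiltonian flow on spinor space that carries $\phi$ along and maps $M$ to itself.

#### 1. A comoving flow

For $z$ near $M$, let $p$ be the nearest point of $M$, and let $\Pi_p$ be the orthogonal projector onto $K_p$. Let $\chi$ be a smooth cutoff that equals 1 near $M$ and is supported where $p$ depends smoothly on $z$. At each $(\mathbf r,t)$ define

$$
h(z)=2\chi(z)\left\langle V'(z),\ \mathsf H_p^{-1}\,i\,\Pi_p\partial_t\phi\right\rangle,\qquad X(z)=-\tfrac i2h'(z).
$$

On $M$ we have $h=0$ and $X(p)=\Pi_p\partial_t\phi$. Thus $X$ is smooth, has compact support, is tangent to $M$, and satisfies $X(\phi)=\partial_t\phi$.

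Equation (5) can be written $(2i/\epsilon)\partial_tz=-\nabla^2\delta+U'(z)$, where

$$
U(z)=\epsilon^{-2}V(z+u)-\left\langle\nabla^2\phi+\nabla^2u+\tfrac{2i}\epsilon\partial_tu,\ z\right\rangle .
$$

With $W(z)=U(z)-U(\phi)-h(z)/\epsilon$, it becomes

$$
\partial_tz=-\frac{i\epsilon}2\left[-\nabla^2\delta+W'(z)\right]+X(z). \tag{22}
$$

Expanding the polynomial $V(z+u)$ gives

$$
W=\epsilon^{-2}V+\epsilon^{-1}W_1+W_0,\qquad W_1=\langle V',\hat\xi\rangle-h .
$$

Here $W_0$ is a polynomial of degree at most three in $z$. Its coefficients are smooth in $(\mathbf r,t)$ and polynomial in $\epsilon$. The three terms have the following properties.

- (a) $V$ and $V'$ vanish on $M$.
- (b) $W_1$ vanishes on $M$, and $W_1'(\phi)=\mathsf H\hat\xi-2i\partial_t\phi=0$.
- (c) $W_0(\phi)=0$, and $W_0'(\phi)=\mathsf H\zeta-f(\hat\xi)+O(\epsilon)$ is $\epsilon$ times a smooth function.

The key point is that *the convective derivative $D_t=\partial_t+\langle X,\partial_z\rangle$ preserves each of these properties.* It is tangent both to $M$ and to the curve $z=\phi(t)$, so it preserves vanishing on either. The conditions on gradients then follow from $(D_tF)'=D_t(F')+(X')^TF'$.

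A function with property (b) is $O(d\,|\delta|)$ for bounded $z$, because its gradient is $O(|\delta|)$ on the segment from $z$ to the nearest point of $M$. For large $z$ we have $X=h=0$, and $W_1$ and $W_0$ grow at most cubically. Using also $d\le|\delta|\le d+C$, we obtain for all $z$

$$
\begin{aligned}
|V|+|D_tV|&\le C\varrho, & |\delta||V'|&\le C(d|\delta|+\varrho),\\
|W_1|+|D_tW_1|&\le C\sqrt\varrho\,|\delta|, & |\delta||W_1'|&\le C(|\delta|^2+\varrho),\\
|W_0|+|D_tW_0|&\le C(\epsilon^2+|\delta|^2+\varrho),\qquad & |\delta||W_0'|&\le C(\epsilon^2+|\delta|^2+\varrho).
\end{aligned} \tag{23}
$$

#### 2. The modulated energy

Define

$$
\mathcal F=\int\tfrac12|\nabla\delta|^2+W(z)+\Lambda|\delta|^2 .
$$

For a sufficiently large fixed $\Lambda$, Young's inequality absorbs the term $\epsilon^{-1}W_1$. Equations (7) and (23), with the Sobolev inequality, then give

$$
c\,\mathcal E-C\epsilon^2-C\epsilon^{-2}\mathcal E^3\le\mathcal F\le C(\mathcal E+\epsilon^2). \tag{24}
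$$

Now differentiate $\mathcal F$ using Eq. (22). The square bracket in that equation drops out of the derivative of the first two terms, since $\langle v,iv\rangle=0$. Writing $\Delta X=X(z)-X(\phi)$, we find

$$
\frac{d\mathcal F}{dt}=\int\langle\nabla\delta,\nabla\Delta X\rangle+D_tW+2\Lambda\langle\delta,\Delta X\rangle-\Lambda\epsilon\langle\delta,iW'\rangle .
$$

Smoothness of $X$ gives $|\Delta X|\le C|\delta|$ and $|\nabla\Delta X|\le C(|\delta|+|\nabla\delta|)$. The other two terms are controlled by Eq. (23). Therefore

$$
\frac{d\mathcal F}{dt}\le C(\mathcal E+\epsilon^2). \tag{25}
$$

While $\mathcal E$ stays below a small multiple of $\epsilon$, the cubic term in Eq. (24) can be absorbed. Gronwall's inequality then gives

$$
\mathcal E(t)\le C\left(\mathcal E(0)+\epsilon^2\right). \tag{26}
$$

If $\epsilon$ and $\mathcal E(0)/\epsilon$ are small enough, Eq. (26) keeps $\mathcal E$ strictly below that threshold. By continuity it holds on all of $[0,t_*]$.

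Finally, define the initial mismatch $e$ by

$$
e^2=\|\psi-\phi-\epsilon\xi\|_{H^1}^2+\epsilon^{-2}\!\int\varrho(\psi-\epsilon\xi)\qquad\text{at }t=0.
$$

Since $Y(0)=0$, we have $\mathcal E(0)\le C(e^2+\epsilon^2)$. This proves our main result.

> **Result 1.** Let $M$ be a nondegenerate phase and $\phi$ a smooth solution of Eq. (20) on $[0,t_*]$. There are $c,C>0$ such that, for all small $\epsilon$, every solution of Eq. (5) with $e^2\le c\epsilon$ satisfies
> $$\sup_{0\le t\le t_*}\|\psi(t)-\phi(t)\|_{H^1}\le C(e+\epsilon).$$
> If $V>0$ off $M$, no restriction on $e$ is needed.

The power of $\epsilon$ is optimal. For $e=0$, Eqs. (10) and (26) show that the normal part of $\psi-\phi$ equals $\epsilon\xi+O(\epsilon^2)$ in $L^2$, and $\xi\neq0$ wherever $\phi$ moves.

Result 1 also decides between Eqs. (16) and (17). Release a texture from rest, so that $\psi(0)=\phi(0)$ and $e=0$. If it experiences a transverse torque, the two inertias give different initial accelerations. The error of the frozen model then does not vanish as $\epsilon\to0$.

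### C. Arbitrary data and times

Solutions of a sigma model may become singular, and a general initial state excites the gapped modes. Neither prevents weak convergence. We pass to the limit in the conservation laws, as Shatah and Freire did for penalized wave equations [17].

Suppose that $M$ is a finite union of unmagnetized orbits, that $V>0$ off $M$, and that $E(\psi)\le C$. By Eq. (7), $\psi$ is bounded in $H^1$, and $\int\varrho(\psi)\le C\epsilon^2$ at all times. Hence $V'(\psi)/\epsilon$ is bounded in $L^{4/3}$, and Eq. (5) bounds $\partial_t\psi$ in $H^{-1}$. By the Arzelà–Ascoli theorem, a subsequence converges in $L^2$, locally uniformly in time, to a map $\phi$ into $M$. Also $\nabla\psi\rightharpoonup\nabla\phi$.

Write $\psi=p+\epsilon\xi^\epsilon$, with $p$ a nearest point of $M$, chosen measurably. Then $p\to\phi$ strongly. The field $\xi^\epsilon$ is bounded in $L^2$ and, along a further subsequence, has a weak limit $\xi$. Up to terms of size $O(\epsilon)$ in $L^1$,

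$$
\frac{V'(\psi)}\epsilon=\mathsf H_p\xi^\epsilon,\qquad \frac{\psi^\dagger Q_A\psi-\delta_{A0}}\epsilon=2\langle Q_Ap,\xi^\epsilon\rangle .
$$

Each right side is the product of a strongly and a weakly convergent factor, and so is the current in Eq. (6). The limit of Eq. (5) is thus $2i\partial_t\phi=\mathsf H_\phi\xi$. With $X_A=-iQ_A\phi$, the limit of Eq. (6) is

$$
\partial_t\,I(X_A,\partial_t\phi)=\nabla\cdot\langle X_A,\nabla\phi\rangle . \tag{27}
$$

These are the Noether conservation laws of Eq. (2). For smooth $\phi$ they are equivalent to Eq. (20), because the $X_A$ span $T_\phi$. In the variables of Section III they read $\partial_t^2\theta=\mu\nabla^2\theta$ and $\partial_t(RI\boldsymbol\omega_t)=\partial_i(Rg\boldsymbol\omega_i)$.

> **Result 2.** Under the assumptions of this subsection, every family of solutions with bounded $E$ has a subsequence that converges, for all times, to a finite energy weak solution of Eq. (27).

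### D. Slow motion of the magnetization

In a magnetized phase, Eq. (2) describes the phase and the rotation about the magnetization, while the magnetization itself stays fixed. It moves on the longer time scale $\tau=\epsilon t$.

Let $M$ be a nondegenerate single orbit with $\phi_0^\dagger\mathbf S\phi_0=\mathfrak m\hat{\mathbf z}\neq0$, and put $\mathbf n=R\hat{\mathbf z}$. Projecting Eq. (5) onto $T_\phi$ suggests

$$
\lambda\equiv2i\partial_\tau\phi+\nabla^2\phi\in N_\phi . \tag{28}
$$

This is equivalent to the conservation laws (6) for $\phi$. Its component along $K$ says that $\frac12\int|\nabla\phi|^2$ is stationary under deformations along the leaves.

Call the phase *axial* if $g=\mathrm{diag}(g_\perp,g_\perp,g_3)$. This holds whenever the magnetization is a symmetry axis of order three or more. For an axial phase, let $\mathbb T$ be the group of maps $\phi\mapsto e^{i\alpha-i\beta\,\mathbf n\cdot\mathbf S}\phi$ with constant $\alpha,\beta$. Otherwise let $\mathbb T$ consist of the constant phase changes. We call a solution *stable* if, at each time, the second variation of $\frac12\int|\nabla\phi|^2$ along the leaves is positive except in the directions generated by $\mathbb T$. Appendix B proves the following.

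> **Result 3.** Let $\phi$ be a smooth stable solution of Eq. (28) on $[0,\tau_*]$, and let $\psi(0)=\phi(0)$. Then, for small $\epsilon$ and all $\tau\le\tau_*$,
> $$\min_{\gamma\in\mathbb T}\|\psi(\tau)-\gamma\phi(\tau)\|_{H^1}\le C\epsilon .$$

In an axial phase every smooth solution is stable. Put $v_i=\partial_i\theta-\mathfrak m\omega_{i,3}$ and $\sigma^2=g_3-\mathfrak m^2\ge0$. Then

$$
|\nabla\phi|^2=\mathbf v^2+\sigma^2\omega_{i,3}^2+g_\perp(\nabla\mathbf n)^2 .
$$

The second variation is $\int(\nabla\alpha-\mathfrak m\nabla\beta)^2+\sigma^2(\nabla\beta)^2$, which vanishes only along $\mathbb T$. (If $\sigma=0$, only the combination $\alpha-\mathfrak m\beta$ changes $\phi$.)

Equation (28) is also explicit in this case. The mass current is $\mathbf v$. The spin current is $\mathfrak m w_i\mathbf n-g_\perp\mathbf n\times\partial_i\mathbf n$, where $w_i=v_i-\sigma^2\omega_{i,3}/\mathfrak m$. Their conservation, together with the identity $\partial_i\omega_{j,3}-\partial_j\omega_{i,3}=-\mathbf n\cdot\partial_i\mathbf n\times\partial_j\mathbf n$, gives

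$$
\begin{gathered}
\partial_\tau\mathbf n+\mathbf w\cdot\nabla\mathbf n=\frac{g_\perp}{\mathfrak m}\,\mathbf n\times\nabla^2\mathbf n,\qquad\nabla\cdot\mathbf v=\nabla\cdot\mathbf w=0,\\
\partial_iw_j-\partial_jw_i=\frac{g_3}{\mathfrak m}\,\mathbf n\cdot\partial_i\mathbf n\times\partial_j\mathbf n .
\end{gathered} \tag{29}
$$

For full polarization $\mathbf w=\mathbf v$, and these are the equations of Ref. [10]. For partial polarization the spin wave coefficient $g_\perp/\mathfrak m$ exceeds $\frac12$, as found in the linear theory [8]. There is also a nonlinear difference. The magnetization is carried by $\mathbf w$, whose vorticity is $g_3/\mathfrak m^2$ times that of the superfluid flow.

## V. Discussion

For every nondegenerate phase, the nonlinear dynamics at the speed of sound is fixed by the geometry of $M$ and the inverse of the Hessian. The gapped modes are not excited, but they are displaced, and this displacement changes the inertia at leading order. The effect is absent from the rotational inertia of the spin 1 and spin 2 phases and first appears at spin 3.

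Weak external fields are easily included in Result 1. A term $\epsilon^2\psi^\dagger Z(\mathbf r)\psi$ in the potential, with $Z$ smooth and Hermitian, describes a shallow trap or a quadratic Zeeman shift. It adds $-2Z\phi$ to $f$ and a quadratic polynomial to $W_0$. The proof is unchanged, and Eq. (2) acquires the term $-\phi^\dagger Z\phi$.

Our results concern the Gross–Pitaevskii equation, so quantum and thermal corrections are not included. Nondegeneracy can fail on phase boundaries and at special couplings. Result 2 does not assert uniqueness of the weak limit, and Result 3 assumes that a smooth solution of Eq. (28) exists. Well separated vortices, whose energy grows as $\ln(1/\epsilon)$, lie outside all three results.

## Appendix A: Hessian of the spin 3 state

Write $\mathrm{tr}\,\mathcal N^2=\frac32n_0^2+2|n_1|^2+\frac12|n_2|^2$, where

$$
n_0=\psi^\dagger(S_z^2-4)\psi,\qquad n_1=\tfrac12\psi^\dagger\{S_z,S_+\}\psi,\qquad n_2=\psi^\dagger S_+^2\psi .
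$$

In the state (15), $\mathbf F=n_1=n_2=0$, $n_0=\nu$ and $\Theta=(1-2\nu)/9$. Put $\kappa=3b\nu/4$. The value of $\nu$ in Eq. (15) makes $a\Theta=9\kappa$, and then $V'(\phi_0)=0$ with $\mu=c_0+\kappa$. The quadratic part of $V(\phi_0+\xi)$ is

$$
V_2=\tfrac12\left[c_0\dot\rho^2+c_1\dot{\mathbf F}^2+a|\dot\Theta|^2+b\,\mathrm{tr}\,\dot{\mathcal N}^2\right]+\kappa\left[\xi^\dagger(2S_z^2-9)\xi+9\,\mathrm{Re}\,\Theta(\xi)\right],
$$

where $\rho=|\psi|^2$ and dots denote first variations. It splits into independent blocks.

*Components $m=0,\pm3$.* The last bracket equals $9|\xi_3-\xi_{-3}^*|^2-18(\mathrm{Im}\,\xi_0)^2$.

On the real parts, the squares of $\dot\rho$ and $\dot n_0$ control $\xi_3+\xi_{-3}$ and $\xi_0$, and the last bracket controls $\xi_3-\xi_{-3}$. So $V_2$ is positive definite there.

On the imaginary parts, with $x=\mathrm{Im}(\xi_3+\xi_{-3})$ and $y=\mathrm{Im}\,\xi_0$,

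$$
V_2=2a\left(qy-Px/\sqrt2\right)^2+9\kappa x^2-18\kappa y^2 .
$$

This form has the phase mode $(x,y)=(\sqrt2P,q)$ in its kernel and is positive on the line $y=0$. It is therefore nonnegative, with no other zero mode. The remaining variable $\mathrm{Im}(\xi_3-\xi_{-3})$ is the rotation about $z$.

*Components $m=\pm1,\pm2$.* Put $A_\pm=(\xi_2\pm\xi_{-2}^*)/\sqrt2$ and $B_\pm=(\xi_{-1}\pm\xi_1^*)/\sqrt2$. From $S_+|m\rangle=\sqrt{12-m(m+1)}\,|m+1\rangle$ we find

$$
\dot F_+=\sqrt6\,(PA_++2qB_+),\qquad \dot n_2^*=\sqrt{60}\,(2qA_++PB_+),\qquad \dot n_1=\tfrac{\sqrt6}2(5PA_--2qB_-).
$$

This gives two blocks,

$$
V_2^-=\tfrac32b\,|5PA_--2qB_-|^2+2\kappa\left(|B_-|^2-5|A_-|^2\right),
$$

$$
V_2^+=\tfrac12c_1|\dot F_+|^2+\Omega(A_+,B_+),\qquad \Omega(A,B)=15b\,|2qA+PB|^2+8\kappa\left(|A|^2-2|B|^2\right).
$$

The first has the two transverse rotations $(A_-,B_-)\propto(P,2q)$ in its kernel and is positive on $A_-=0$. It is thus nonnegative, with no other zero mode.

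For the second, direct substitution gives

$$
\det\Omega=120b\kappa(P^2-8q^2)-128\kappa^2=-18b^2\nu(20-\nu),
$$

$$
\Omega(2q,-P)=\frac b{27}(32-\nu)(40-17\nu)>0 .
$$

The direction $(2q,-P)$ is the one along which $\dot F_+=0$. The minimum of $\Omega$ at $\dot F_+=1$ therefore exists and equals $\det\Omega/[6\,\Omega(2q,-P)]$. Since $\langle\xi,\mathsf H\xi\rangle=2V_2$, Eq. (12) gives Eq. (16). The block is positive definite exactly when Eq. (16) is positive, and the full Hessian then has only the four Goldstone zero modes.

The frozen deformation is proportional to $S_x\phi_0$. At $\dot F_+=1$ it is $(A_+,B_+)=(P,2q)/[\sqrt6\,(P^2+4q^2)]$, so

$$
\frac1{I_\perp^{\rm fr}}=c_1+\frac{80bP^2q^2+\frac83\kappa(P^2-8q^2)}{(P^2+4q^2)^2}.
$$

This is Eq. (17).

## Appendix B: Error bound for the slow motion

The maps in $\mathbb T$ are isometries of $M$ that commute with the symmetry group. They preserve the densities $\rho_A(\phi)=\phi^\dagger Q_A\phi$ and their currents, so they take solutions of Eq. (28) to solutions. Choose a smooth real combination $A(\mathbf r,\tau)$ of the generators with $\partial_\tau\phi=-iA\phi$. The same $A$ serves for every $\gamma\phi$.

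Let $k\ge0$ be smooth, with $k(y)=y$ near $0$ and $k$ constant for $y\ge1$. Define

$$
\mathcal K=E(\psi)-E(\phi)-\int\left(\psi^\dagger A\psi-\phi^\dagger A\phi\right),\qquad \mathcal J=\int k\Big(\sum_B[\rho_B(\psi)-\rho_B(\phi)]^2\Big).
$$

Neither quantity changes under $\phi\to\gamma\phi$. We may therefore evaluate them and their derivatives, at each time, using the $\gamma\phi$ nearest to $\psi$ in $L^2$. While the distance is small, this nearest point is unique and varies continuously. Rename it $\phi$, put $\delta=\psi-\phi$, and define $\mathcal E$ by Eq. (21) with $z=\psi$. Then $\delta$ is orthogonal in $L^2$ to the directions generated by $\mathbb T$, and

$$
\mathcal K=\int\tfrac12|\nabla\delta|^2-\delta^\dagger A\delta-\langle\lambda,\delta\rangle+\epsilon^{-2}V(\psi).
$$

*Growth.* Both $\psi$ and $\phi$ conserve $E$ and obey Eq. (6). It follows that

$$
\frac{d\mathcal K}{d\tau}=-\int\langle i(\nabla A)\delta,\nabla\delta\rangle+\delta^\dagger(\partial_\tau A)\delta+\langle(\partial_\tau+iA)\lambda,\delta\rangle ,
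$$

where the minus sign applies to the whole integral. The vector $(\partial_\tau+iA)\lambda$ lies in $N_\phi$, because the flow generated by $A$ carries normal spaces to normal spaces. Equation (10) and $2d\le\epsilon^{-2}d^2+\epsilon^2$ then give $|d\mathcal K/d\tau|\le C(\mathcal E+\epsilon^2)$.

For $\mathcal J$, use Eq. (6) and integrate by parts. The integrand is $\nabla\{2k'[\rho_B(\psi)-\rho_B(\phi)]\}$ times the difference of the two currents. It is supported where $\psi$ is bounded, and there each factor is $O(|\delta|+|\nabla\delta|)$. So $|d\mathcal J/d\tau|\le C\mathcal E$.

*Positivity.* Let $\delta_T$ be the tangential part of $\delta$. Expanding $M$ to second order about $\phi$ gives $\langle\lambda,\delta\rangle=\frac12\langle\lambda,\mathrm{II}(\delta_T,\delta_T)\rangle+O(d+|\delta|^3)$. Thus

$$
\mathcal K=\mathcal Q(\delta)+\int\left[\epsilon^{-2}V+O(d+|\delta|^3)\right],
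$$

$$
\mathcal Q(\delta)=\int\tfrac12|\nabla\delta|^2-\delta^\dagger A\delta-\tfrac12\langle\lambda,\mathrm{II}(\delta_T,\delta_T)\rangle .
$$

The densities are constant on leaves. For fields with values in $K_\phi$, therefore, $2\mathcal Q$ is the second variation in the stability condition.

We claim that, for large $\Lambda$ and all $\delta$ orthogonal to the $\mathbb T$ directions,

$$
\mathcal Q(\delta)+\Lambda\|(1-\Pi_\phi)\delta\|_{L^2}^2\ge c\|\delta\|_{H^1}^2, \tag{B1}
$$

uniformly in $\tau$ and $\gamma$. Otherwise there are fields $\delta_j$ of unit $H^1$ norm for which the left side, with $\Lambda=j$, is at most $1/j$. Along a subsequence, $\tau_j$ and $\gamma_j$ converge, and $\delta_j$ converges weakly in $H^1$ and strongly in $L^2$. The limit lies in $K_\phi$, is orthogonal to the $\mathbb T$ directions, and has $\mathcal Q\le0$. By stability it is zero. But then $\mathcal Q(\delta_j)\to\frac12$, a contradiction.

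A vector lies in $K_\phi$ exactly when its normal part and all the $\langle Q_B\phi,\delta\rangle$ vanish. With Eq. (10), this gives

$$
\|(1-\Pi_\phi)\delta\|_{L^2}^2\le C\mathcal J+C\int\left(d^2+|\delta|^4\right).
$$

Combining this with Eqs. (B1) and (7), for large fixed $\Lambda'$ and small $\epsilon$,

$$
\mathcal K+\Lambda'\mathcal J\ge c\,\mathcal E-C\epsilon^2-C\left(\mathcal E^{3/2}+\mathcal E^2+\epsilon^{-2}\mathcal E^3\right).
$$

The left side vanishes initially, and its derivative is at most $C(\mathcal E+\epsilon^2)$. The Gronwall and continuity argument of Section IV B gives $\mathcal E\le C\epsilon^2$, which proves Result 3.
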